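# Arithmetically Cohen–Macaulay curves in $\mathbf P^n$ of degree $n$ and genus $0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the arithmetically Cohen–Macaulay (ACM) locus of $\mathrm{Hilb}^{nm+1}(\mathbf P^n)$ is irreducible if and only if $n\le 6$, in every characteristic. This gives the exact range of the theorem proved by Martin-Deschamps and Piene for $n=4$, and disproves their expectation for $n=7$. We also settle the same question for ACM schemes of minimal degree in every higher dimension.

## Introduction

We work over an algebraically closed field $k$ of arbitrary characteristic. A subscheme of $\mathbf P^n$ is *arithmetically Cohen–Macaulay* (ACM) when its homogeneous coordinate ring is Cohen–Macaulay. Write $\mathbf H_n$ for the open subscheme of $\mathrm{Hilb}^{nm+1}(\mathbf P^n)$ formed by the ACM curves. Its smooth members are the rational normal curves, whose closure $\mathbf H'_n$ is a component of dimension $(n-1)(n+3)$. We call the curves of $\mathbf H'_n$ *smoothable*.

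The scheme $\mathbf H_3$ is smooth and irreducible ([E], [P–S]). Martin-Deschamps and Piene [M-D–P] proved that $\mathbf H_4$ is irreducible and singular. They also reported Christophersen's example of a non-smoothable curve in $\mathbf H_8$, the cone over a non-smoothable scheme of length $8$, and they suggested that $\mathbf H_n$ should be irreducible exactly for $n\le 7$. We know of no earlier treatment of the cases $n=5,6,7$.

We shall prove that **$\mathbf H_n$ is irreducible if and only if $n\le 6$** (Theorem 5.4). For every $n\ge 7$ we exhibit non-smoothable multiple lines. The proof for $n\le6$ does not use the known case $n=4$.

Section 1 describes an ACM curve as a family of algebras over $\mathbf P^1$, and Section 2 gives the examples. For $n\le 6$, induction shows that the general curve of a hypothetical second component is supported by lines. In Section 3 we deduce that this component has dimension less than $(n-1)(n+3)$. In Section 4 we prove the opposite inequality under two conditions on the algebras, and in Section 5 we show that a general curve satisfies both. Section 6 treats higher dimensions.

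## 1. ACM curves as pencils of algebras

Put $c=n-1$. Write the space of linear forms on $\mathbf P^n$ as $U\oplus V$, with $U=\langle s,t\rangle$ and $\dim V=c$, and put $R=k[s,t]$. Let $X\subset \mathbf H_n$ be the open set of curves disjoint from $s=t=0$. Its translates under the connected group $PGL_{n+1}$ cover $\mathbf H_n$, so $X$ meets every component.

The coordinate ring of $C\in X$ is a free graded $R$-module. If it has $h_i$ generators of degree $i$, then $\sum h_i=n$ and the genus is $\sum_{i\ge2}(i-1)h_i=0$. So the ring is $R\oplus(R\otimes V)$, and $C$ has equations
$$xx'=\mu(x,x')+\nu(x,x')\qquad(x,x'\in V),$$
with $\mu:S^2V\to U\otimes V$ and $\nu:S^2V\to R_2$ (cf. [M-D–P], Prop. 1.4). Conversely, every associative law of this form defines a curve of $X$. The same holds in families.

The projection $\pi=(s:t):C\to\mathbf P^1$ is finite and flat, with $\pi_*\mathcal O_C=\mathcal O\oplus V(-1)$. Hence $h^0(\mathcal O_C)=1$ and $h^1(\mathcal O_C)=0$. By a *fibre* of $C$ we mean a fibre of $\pi$.

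Let $B$ be the scheme of commutative associative algebra structures on $k\oplus V$ with unit $(1,0)$, as in [P]. The algebra structures on the fibres of $\mathcal O\oplus V(-1)$ form a locally trivial fibration $\mathcal B\to\mathbf P^1$ with fibre $B$, and $X$ is its scheme of sections.

**Lemma 1.1.** *Let $C\in \mathbf H_n$.*

*(a) If $C$ has a smoothing as an abstract curve, then $C\in\mathbf H_n'$.*

*(b) If some component of $C_{red}$ is not a line, then $C$ is isomorphic to a curve of $\mathbf H_{n'}$ for some $n'<n$.*

*Proof.* (a) The bundle $\mathcal O_C(1)$ extends to a smoothing over $k[[\epsilon]]$ because $H^2(\mathcal O_C)=0$. Its sections extend because $H^1(\mathcal O_C(1))=0$.

(b) On each component choose a smooth point of $C_{red}$, and lift a local parameter there to $C$. This defines an ample Cartier divisor $E$. Its degree $n'$ is the sum of the multiplicities of the components, so $n'<n$. Since $H^1(\mathcal O_C)=0$, the bundle $\mathcal O_C(E)$ is globally generated. Two general sections give a finite flat map $\pi':C\to \mathbf P^1$ of degree $n'$. The bundle $\pi'_*\mathcal O_C/\mathcal O$ has no cohomology, so $\pi'_*\mathcal O_C=\mathcal O\oplus\mathcal O(-1)^{n'-1}$. Its multiplication is a law of the above form. ∎

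**1.2 Pencils and cocycles.** Suppose $C$ contains a line $L$. After a translation $x\mapsto x-\chi(x)$, with $\chi:V\to U$, we may assume that $V$ generates the ideal of $L$. Then $\nu=0$, and $\mu=s\mu_1+t\mu_2$ is an associative product on $R\otimes V$. We call $\mu$ the *pencil* of $C$ at $L$.

A subspace $J\subset V$ is an *ideal* if $VJ\subset U\otimes J$; in that case $V/J$ is again a pencil. If $ky$ is an ideal of dimension one, then $xy=\chi(x)y$ for some $\chi:V\to U$. The equations $x=\chi(x)$ define a line of $C$, which we call *the line of $y$*. If $y^2=0$ and we take this line as $L$, then $Vy=0$, and every fibre is non-reduced at its point on $L$.

A *cocycle* of a pencil is a map $\beta:S^2V\to U$ such that $\beta(xx',x'')$ is symmetric in its three arguments. The *coboundaries* are the cocycles $\phi(xx')$ with $\phi\in V^*$. If $VY=0$, then the pencil $V$ is given by the pencil $V/Y$ together with $\dim Y$ arbitrary cocycles of $V/Y$. Changing the splitting changes these by arbitrary coboundaries.

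We use the same words for a single commutative associative product $\circ$ on a vector space $W$, with cocycles taking values in $k$. The ideal $W$ defines a point of $\mathrm{Spec}(k\oplus W)$, called the origin. For a linear form $\lambda$ we write $\lambda^2$ for the bilinear form $\lambda(x)\lambda(x')$.

**Lemma 1.3.** *Let $\circ$ be such a product, with $\dim W=d$.*

*(a) Its cocycles form a space of dimension $d+\delta$, where $\delta\ge0$ is the complete intersection defect of the local ring at the origin. If that ring has embedding dimension $\le2$ and length $\le 5$, then $\delta\le1$.*

*(b) Suppose $x\circ x'=q(x,x')w$, with $q$ and $w$ nonzero. If $\operatorname{rank}q\ge2$, then $q(w,W)=0$, and the cocycles are the forms $b$ with $b(w,W)=0$. If $q=\lambda^2$, they are the forms with $b(w,\ker\lambda)=0$. These spaces have dimensions $\binom d2$ and $\binom d2+1$. Moreover, $\lambda^2\otimes w$ is associative for all $\lambda$ and $w$.*

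*Proof.* (a) Let $I\subset \mathrm{Sym}\,W$ be the ideal of $k\oplus W$. The formula $b(x,x')=\psi(xx'-x\circ x')$ identifies cocycles with linear forms $\psi$ on $I/WI$. This space has dimension $d+\delta$. An ideal of colength $\le5$ in $k[[x_1,x_2]]$ has order $\le2$, so it has at most three generators by the Hilbert–Burch theorem.

(b) Put $\phi=b(w,\cdot)$. Then $b$ is a cocycle if and only if $q(x,x')\phi(x'')$ is symmetric. This means that $\phi=0$ or that $q$ is a multiple of $\phi^2$. Associativity says that $q$ itself is a cocycle. ∎

## 2. The case $n\ge7$

Let $Y\subset V$ be a subspace. Every map $\mu:S^2(V/Y)\to U\otimes Y$ is a pencil, since all triple products vanish. We call these *two-step pencils*. The analogous algebras over a point are the standard source of large families in $B$ (see [P]).

**Proposition 2.1.** *For $n\ge7$, a general two-step pencil with $\dim Y=2$ defines a non-smoothable curve. In particular, $\mathbf H_n$ is reducible.*

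*Proof.* The curve is a multiple structure on $L$. In general it determines $L$, $\mu$ and $Y$, because the coefficients of the products span $Y$. So these curves form an irreducible family of dimension
$$2c+4\binom{c-1}2+2(c-2)=2(n-1)(n-2).$$
For $n\ge7$ this is at least $(n-1)(n+3)$. But the non-reduced curves of $\mathbf H'_n$ form a closed set of dimension less than $(n-1)(n+3)$. ∎

In $\mathbf P^7$ these curves have equations
$$x_ix_j=a_{ij}y_1+b_{ij}y_2,\qquad x_iy_l=y_ly_{l'}=0\qquad(1\le i\le j\le4,\ \ 1\le l,l'\le2),$$
where $a_{ij},b_{ij}$ are linear forms in $s,t$. They depend on $60$ parameters, exactly as many as the rational normal curves.

## 3. Curves supported by lines

The first lemma belongs to Van den Bergh's theory of morphisms with acyclic one-dimensional fibres ([V], §3). We give a direct proof using his vector bundle.

**Lemma 3.1.** *Let $C\in X$ be supported by lines, and let $\mathcal F\ne0$ be a coherent sheaf on $C$ without cohomology. Then $\mathcal F$ has a quotient $\mathcal O_L(-1)$ for some line $L\subset C$.*

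*Proof.* Let
$$0\to\mathcal O_C(-1)\to\mathcal M\to\mathcal O_C^a\to0$$
be the extension given by a basis of $H^1(\mathcal O_C(-1))$. Then $H^1(\mathcal M)=0$, the dual $\mathcal M^*$ is globally generated, and $\mathcal M|_L=\mathcal O_L(-1)\oplus\mathcal O_L^a$ for each line $L\subset C$.

A sheaf $\mathcal G$ with $H^1(\mathcal G)=0$ is $1$-regular, and every map $\mathcal O_C(-1)\to\mathcal G$ extends to $\mathcal M$. Thus $\mathcal G$ is a quotient of a power of $\mathcal M$. Apply this to $\mathcal F$, and then to the kernel, whose $H^1$ vanishes since $H^0(\mathcal F)=0$. We obtain a presentation
$$\mathcal M^{b'}\to\mathcal M^b\to\mathcal F\to0.$$

Suppose $\mathrm{Hom}(\mathcal F,\mathcal O_L(-1))=0$ for all $L$. Composing the first map with a general scalar matrix $\mathcal M^b\to\mathcal M^{b'}$ gives an endomorphism $\psi$ of $\mathcal M^b$. Its image maps to zero in $\mathcal F$, and it acts bijectively on each space $\mathrm{Hom}(\mathcal M^b,\mathcal O_L(-1))=k^b$.

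By Fitting's lemma, $\mathcal M^b=\mathcal M'\oplus\mathcal M''$, with $\psi$ invertible on $\mathcal M'$ and nilpotent on $\mathcal M''$. Then $\mathcal M''$ maps onto $\mathcal F$. It has no nonzero map to any $\mathcal O_L(-1)$, so it is trivial on every $L$. Since its dual is globally generated, it is trivial. This contradicts $H^0(\mathcal F)=0$.

So there is a nonzero map $\mathcal F\to\mathcal O_L(-1)$. It is onto, because its image has no $H^1$. ∎

**Proposition 3.2.** *Let $C\in X$ be supported by $r$ lines. Its pencil at any of them has a complete flag of ideals $V=V_1\supset\dots\supset V_n=0$ such that $V/V_i$ defines a connected reduced union of $i$ lines for $i\le r$. In particular, every nonzero ideal contains an ideal of dimension one.*

*Proof.* Order the lines, starting with the given one, so that the partial unions are connected. The ideal sheaves of these unions in $\mathcal O_C$ have no cohomology, and the last one is the nilradical. Lemma 3.1 extends this chain down to zero, through ideal sheaves without cohomology. The direct image of each member is a subsheaf of $V(-1)$ without cohomology, hence has the form $V_i(-1)$. For the last assertion, intersect the given ideal with the flag. ∎

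Now fix a complete flag in $V$, and put $V_0=k\oplus V$. A commutative associative product on $V$ is *triangular* if each $V_i$ is an ideal. The module $V_i/V_{i+1}$ is then supported at a point $z_i$. The *pattern* of the product is the equivalence relation $z_i=z_j$ on $\{0,\dots,c\}$. Let $T_\tau$ be the set of triangular products with pattern $\tau$, and let $r$ be the number of classes of $\tau$. Put
$$\kappa=2\ \text{ if }(n,r)=(6,1),\qquad \kappa=0\ \text{ otherwise}.$$

**Lemma 3.3.** *If $n\le6$, then $\dim T_\tau\le\binom n2-(n-r)+\kappa$. The algebras of $B$ with exactly $r$ points form a set of dimension at most $cn-(n-r)+\kappa$.*

*Proof.* First let $r=1$. Write $N_d$ for the set of nilpotent triangular products on a space of dimension $d$. We must show that $\dim N_d\le\binom d2$ for $d\le4$, and that $\dim N_5\le12$.

The sets $N_0$ and $N_1$ are points. The fibres of the quotient map $N_{d+1}\to N_d$ are the spaces of cocycles. Over the zero product the fibre has dimension $\binom{d+1}2$. The nonzero products $\lambda^2\otimes w$ in $N_d$ satisfy $w\in V_i\subset\ker\lambda$ for some $i$, so they depend on $d-1$ parameters. By Lemma 1.3 their inverse image also has dimension $\binom{d+1}2$.

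There are no other products when $d\le2$. For $d=3$ and $d=4$, Lemma 1.3 shows that the other products have at most $3$ and $6$ independent cocycles, respectively. Hence $\dim N_3\le3$, $\dim N_4\le6$ and $\dim N_5\le12$.

For general $r$, the algebra with its flag is a product of local algebras with flags, of lengths $n_1,\dots,n_r$. An element of $T_\tau$ is obtained by choosing these, and identifying their product with $k\oplus V$ compatibly with the unit and the flag. The identification depends on $\binom n2$ parameters. The triangular groups of the factors act freely on these choices without changing the result. Therefore
$$\dim T_\tau\le\binom n2+\sum_j\Big(\dim N_{n_j-1}-\binom{n_j}2\Big)\le\binom n2-(n-r)+\kappa.$$
Finally, the choice of an origin and a flag adds $c+\binom c2=\binom n2$ parameters. ∎

**Proposition 3.4.** *Let $3\le n\le6$, and let $Z$ be a component of $X$ whose general curve is supported by lines. Then $\dim Z<(n-1)(n+3)$.*

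*Proof.* Let $r$ be the number of lines of a general $C\in Z$. Since $Z$ is stable under $GL(U)$, the fibres of $C$ over $s=0$ and $t=0$ have $r$ points each. Choose a line and a flag as in Proposition 3.2; these account for at most $2c+\binom c2$ parameters. Then $\mu_1$ and $\mu_2$ lie in the same $T_\tau$.

The pencil $V/V_r$ is constructed by adding, for $j=1,\dots,r-1$, a line in a fixed $\mathbf P^{j+1}$ that meets the preceding lines. So it depends on at most $\sum(j+1)=\binom r2+r-1$ parameters.

The reduced triangular products on $V/V_r$ form a single orbit of the triangular group, of dimension $\binom r2$. Thus, once the pencil $V/V_r$ is fixed, each of $\mu_1,\mu_2$ depends on at most $\dim T_\tau-\binom r2$ parameters. Adding up and using Lemma 3.3, we get
$$\dim Z\le cn+\binom c2+\frac{(r-1)(6-r)}2+2\kappa\le cn+\binom c2+4.$$
For $2\le c\le5$ this is less than $cn+3c$. ∎

## 4. Fibres of embedding dimension at most 3

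Let $G\subset\mathbf A^{15}$ be the $9$-dimensional cone over the Grassmannian of lines in $\mathbf P^5$. It is normal and Gorenstein, and its canonical module is generated in degree $6$. Two singularities are *smoothly equivalent* if their complete local rings become isomorphic after adjoining power series variables. The *type* of a finite local algebra is the dimension of its socle.

Let $B^\circ\subset B$ be the open set of algebras whose local factors have embedding dimension $\le3$. Its singularities were determined by Katz [K] for $n=4$, and by Hu [H] for $n\le 7$ in characteristic zero. To cover all characteristics we use linkage, following Jelisiejew, Ramkumar and Sammartano ([J–R–S], §5).

**Proposition 4.1.** *Let $n\le6$. The reduced algebras are dense in $B^\circ$. Every singular point of $B^\circ$ is smoothly equivalent to the vertex of $G$, and the corresponding algebra has a local factor of embedding dimension $3$ and type $\ge3$.*

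*Proof.* The scheme $B$ is versal for its algebras, as is the Hilbert scheme of points of an affine space. Factors of embedding dimension $\le2$ are unobstructed and smoothable [F], and there is at most one other factor. So it suffices to study the deformations of an ideal $I\subset\mathfrak m^2$ of colength $l\le6$ in $O=k[[x_1,x_2,x_3]]$.

If $l=4$, then $I=\mathfrak m^2$, which has type $3$. For $n=4$ we have $B\simeq G\times\mathbf A^3$ ([K]; see [B] for the integral formulas). Indeed, after a unique translation, the law reads as follows, with indices modulo $3$ and constant terms omitted:
$$x_ix_{i+1}=a_ix_{i+1}+d_{i+2}x_{i+2},\qquad x_i^2=(a_i+b_i)x_i+p_ix_{i+1}+q_ix_{i+2}.$$
Associativity determines the constant terms. With $b$ a column and $d$ a row, the remaining conditions are
$$dM=0,\quad Mb=0,\quad \operatorname{adj}M+bd=0,\qquad M=\begin{pmatrix}a_1&p_1&-q_1\\-q_2&a_2&p_2\\p_3&-q_3&a_3\end{pmatrix}.$$
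These are the fifteen Plücker relations.

Now let $l=5$ or $6$. The Hilbert function of $O/I$ is $(1,3,1)$, $(1,3,2)$ or $(1,3,1,1)$. Put $(h,a)=(1,3)$, $(2,3)$ or $(1,4)$ accordingly. Then $\mathfrak m^a\subset I$, and the quadratic initial forms of $I$ form a linear system of conics of codimension $h$. Plane schemes of length $\le3$ impose independent conditions on conics. So the base scheme has length $\le h$, and near each of its points it is cut out by two general members.

Let $f_1,f_2,f_3\in I$ be general polynomials. The curve $f_1=f_2=0$ has multiplicity $4$, of which the branches tangent to base points account for at most $h$. On those branches the order of $f_3$ is at most $a$ times the multiplicity. On the others it is twice the multiplicity. Hence
$$\operatorname{length}O/(f)\le8+(a-2)h=l+4.$$
So $J=(f):I$ has colength $\le4$. Either $O/J$ has embedding dimension $\le2$, or $J=\mathfrak m^2$. Since $J/(f)$ is the canonical module of $O/I$ and $\mathfrak m^2$ needs six generators, the second case forces $O/I$ to have type $\ge3$.

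Consider the deformations of the pair $(I,f)$, with the $f_i\in I$ polynomials of a fixed large degree. They are smooth over the deformations of $I$. Duality over the Gorenstein algebra $O/(f)$ identifies them with the deformations of $(J,f)$. So $I$ and $J$ give smoothly equivalent singularities. Finally, $J$ is smoothable, and a general complete intersection of large degree through a reduced finite scheme is reduced. Hence $I$ is smoothable. Since $B^\circ$ is now known to be normal, the reduced algebras are dense. ∎

We next extend Mori's dimension estimate [M] to these singularities. The use of Weierstrass division is borrowed from Drinfeld's study of formal arcs [D].

**Lemma 4.2.** *Let $\mathcal Y\to\mathbf P^1$ be a locally trivial fibration whose fibre $Y$ is a variety of dimension $N$, with all singular points smoothly equivalent to the vertex of $G$. Let $\sigma$ be a section not contained in the singular locus. Then the scheme of sections has dimension at least $N-\deg\sigma^*\omega_{\mathcal Y/\mathbf P^1}$ at $\sigma$.*

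*Proof.* Let $\Sigma\subset \mathbf P^1$ be the finite set where $\sigma$ meets the singular locus. If $\Sigma$ is empty, this is the usual estimate. So assume that $P^\circ=\mathbf P^1\setminus\Sigma$ is affine.

Replacing $\mathcal Y$ by $\mathcal Y\times\mathbf A^q$ adds $q$ to both sides. By Artin approximation ([A], Cor. 2.6) we may therefore assume, for each $p\in\Sigma$, that $(Y,\sigma(p))$ and $(G\times\mathbf A^{N-9},0)$ have a common étale neighbourhood. Let $t$ be a local parameter at $p$. Then $\sigma$ gives an arc with Plücker coordinates $x_{ij}(t)$ and further coordinates $z_l(t)$. Number them so that $x_{12}$ has the least order among the $x_{ij}$, say $e=e_p>0$.

Call $x_{12}$, the $x_{1j},x_{2j}$ for $3\le j\le6$, and the $z_l$ the $N$ *main coordinates*. They are étale coordinates where $x_{12}\ne0$, and the others are given by
$$x_{ij}=(x_{1i}x_{2j}-x_{1j}x_{2i})/x_{12}.\tag{1}$$
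By homogeneity, the wedge product of the differentials of the main coordinates is $x_{12}^3$ times a generator of $\omega$. Let $\mathcal T$ be the bundle that equals $\sigma^*T_{\mathcal Y/\mathbf P^1}$ on $P^\circ$, and whose completion at each $p$ has the basis dual to these differentials. Then
$$\chi(\mathcal T)=N-\deg\sigma^*\omega_{\mathcal Y/\mathbf P^1}+3\sum_p e_p.\tag{2}$$

A deformation of $\sigma|_{P^\circ}$ over an Artin local ring $\Lambda$ gives, at each $p$, a $\Lambda((t))$-point of the étale neighbourhood. Let $D(\Lambda)$ be the set of deformations whose main coordinates lie in $\Lambda[[t]]$ for all $p$. The functor $D$ commutes with fibre products and has tangent space $H^0(\mathcal T)$. So it is prorepresented by a complete local ring $R_D$.

Along a small extension, an element of $D$ always lifts over the affine curve $P^\circ$. The polar parts of the main coordinates of a lift define a class in the cokernel of
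$$H^0(P^\circ,\mathcal T)\to\bigoplus_p\big(k((t))/k[[t]]\big)^N,$$
which is $H^1(\mathcal T)$. This class vanishes exactly when a lift exists in $D$. Thus $H^1(\mathcal T)$ is an obstruction space, and $\dim R_D\ge\chi(\mathcal T)$.

At $p$, write the universal coordinate $x_{12}\in R_D[[t]]$ as a unit times a Weierstrass polynomial $g$ of degree $e$. Let $M$ be the $2\times4$ matrix of remainders of the $x_{1j},x_{2j}$ modulo $g$. The pair $(g,M)$ defines a morphism $\operatorname{Spec}R_D\to\mathbf A^{9e}$ that sends the closed point to $(t^e,0)$.

Let $W_p\subset\mathbf A^{9e}$ be the closure of the set where $g$ has distinct roots and $M$ has rank $\le1$ at each root. It is irreducible of dimension $e+5e=6e$, and it contains $(t^e,0)$. Since $\mathbf A^{9e}$ is smooth, intersecting with its diagonal shows that the common inverse image of the $W_p$ has dimension at least $\dim R_D-3\sum e_p$.

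On this inverse image, $g$ divides the $2\times2$ minors of $M$. By (1), no coordinate then has a pole, so the deformations extend across $\Sigma$. The inverse image is therefore a closed subscheme of the deformation space of $\sigma$, and (2) gives the result. ∎

**Proposition 4.3.** *Let $n\le6$ and $C\in X$. Suppose that*

*(i) no fibre of $C$ has a point of embedding dimension $\ge4$;*

*(ii) some fibre has no point at which both the embedding dimension and the type are $\ge3$.*

*Then $\dim_CX\ge(n-1)(n+3)$.*

*Proof.* Let $\mathcal B^\circ\subset\mathcal B$ be the fibration with fibre $B^\circ$. By Proposition 4.1, Lemma 4.2 applies to the section defined by $C$. The reduced algebras form a single orbit under affine changes of coordinates, with finite stabilizer, so $N=cn$. It remains to show that $\omega_{\mathcal B^\circ/\mathbf P^1}=\mathcal O(-3c)$.

Infinitesimal changes of coordinates give, on the smooth locus, a map of bundles of rank $cn$,
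$$\mathcal Hom\big(V(-1),\mathcal O\oplus V(-1)\big)\to T_{\mathcal B^\circ/\mathbf P^1}.$$
Its cokernel is the module $T^1$ of the universal algebra, and its determinant is a section of $\omega^{-1}(-c)$. The discriminant of the universal algebra is a section of $\mathcal O(2c)$. Neither section vanishes at a reduced algebra.

Near an algebra with $n-1$ points, the universal algebra is étale locally the product of an étale algebra and $\mathcal O[x]/(f)$, with $f$ monic quadratic. There $T^1=\mathcal O[x]/(f,f')$, whose Fitting ideal is generated by the discriminant of $f$. So the two sections have the same divisor there. By Lemma 3.3, the algebras with at most $n-2$ points have codimension $\ge2$. As $\mathcal B^\circ$ is normal and Gorenstein, we conclude that $\omega^{-1}(-c)\simeq\mathcal O(2c)$. ∎

## 5. The case $n\le6$

Suppose that $\mathbf H_n$ is reducible for some $n\le6$, and take the least such $n$. Clearly $n\ge3$. Let $Z$ be a component of $X$ other than $X\cap\mathbf H'_n$, and let $r$ be the largest number of points in a fibre of a curve of $Z$.

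Call $C\in Z$ *typical* if it lies on no other component and has a fibre with $r$ points. The typical curves form a nonempty open subset of $X$. By Lemma 1.1 and the minimality of $n$, each is supported by lines, necessarily $r$ of them.

An irreducible family through a typical curve lies in $Z$, and its general member is typical. So we may always replace a typical curve by a general member of such a family. Moreover, *no deformation of a typical curve increases the number of points of the general fibre*.

**Lemma 5.1.** *Consider the pencil of a typical curve $C$ at any of its lines.*

*(a) If $ky$ is an ideal, then $y^2=0$.*

*(b) Let $V^2\subset V$ be the smallest subspace with $VV\subset U\otimes V^2$. If $Vy=0$, then $y\in V^2$.*

*Proof.* (a) Suppose $y^2\neq0$. Then $C$ is the scheme-theoretic union of the curve $C'\in\mathbf H_{n-1}$ cut out by $y=0$ and the line $L'$ of $y$. This line meets $C'$ and does not lie in the hyperplane $y=0$. By minimality, $C'$ can be smoothed in that hyperplane. After a base change we can move $L'$ so that it continues to meet the moving curve. The flat limit of the unions contains $C$ and has the same Hilbert polynomial, so it equals $C$. The general union is nodal, hence smoothable, a contradiction.

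(b) Otherwise $V=V'\oplus ky$ with $V^2\subset V'$. Setting $y^2=\epsilon sy$ then produces an additional line. ∎

The next two propositions provide the hypotheses of Proposition 4.3.

**Proposition 5.2.** *Some curve of $Z$ satisfies condition (ii).*

*Proof.* Suppose not, and let $C$ be typical. It has a line $L$ along which the fibres have type $\ge3$. Take the pencil at $L$. The annihilator of $V(-1)$ in $V(-1)$ is a subbundle of rank $\ge3$. The quotient $\mathcal Q=\bigoplus\mathcal O(a_i)$ has rank $\le c-3\le2$, and all $a_i\ge-1$.

The product factors through a map $\mathcal Q\otimes\mathcal Q\to V(-1)$ that annihilates no summand of $\mathcal Q$. So for each $i$ there is a $j$ with $a_i+a_j\le-1$. This leaves two cases.

**1)** $\mathcal Q=\mathcal O(-1)^q$ with $q\le2$. Then $VY=0$ for a subspace $Y$ of dimension $c-q\ge3$. By Lemma 5.1(b), the corresponding cocycles of $V'=V/Y$ are independent modulo coboundaries. Since $V'$ has at most $q(q+1)$ independent cocycles, we get $q=2$ and $\dim Y=3$.

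If the product of $V'$ is zero, the three cocycles can be varied freely. For a general choice, the general fibre is $k[x_1,x_2]/(x_1,x_2)^3$. Then (ii) holds, contrary to our assumption.

If the product of $V'$ is nonzero, its value at a general point of $\mathbf P^1$ has a two-dimensional space of cocycles, by Lemma 1.3(a). So the pencil $V'$ has at most four independent cocycles, and its coboundaries span a space of dimension one. This means that its product is $\gamma\otimes w$, with $\gamma:S^2V'\to U$ and $w\in V'$. Lemma 1.3(b) gives $\gamma_{11}\gamma_{22}=\gamma_{12}^2$, whence $\gamma=u\lambda^2$ with $u\in U$ and $\lambda\in V'^*$.

The cocycles are the forms with $\beta(w,\ker\lambda)=0$. They form a vector bundle as $\lambda$ and $w$ vary, so we may assume $\lambda(w)\ne0$. Let $h$ span $\ker\lambda$. Setting $h^2=\epsilon sh$ in $V'$ preserves associativity and the cocycles, and produces an additional line. This is a contradiction.

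**2)** $\mathcal Q=\mathcal O(-1)\oplus\mathcal O$, so that $c=5$. Write $V=kx\oplus W$, where $W$ is the kernel of the map to the first summand. The map to the second summand gives a surjection $\eta:W\to U$. Since $\mathrm{Hom}(\mathcal O,V(-1))=0$, the product has the form
$$WW=0,\qquad xv=\eta(v)w\quad(v\in W),\qquad x^2=ux+\theta,$$
with $0\neq w\in V$, $u\in U$ and $\theta\in U\otimes W$.

The conditions $(xv)v'=0$ and $x^2v=x(xv)$ show that associativity is equivalent to $w\in W$ and $u=\eta(w)$. By varying $w$ we may therefore assume $u\ne0$. The space $Y=\ker\eta$ has dimension $2$ and satisfies $VY=0$. The space $V^2$ is spanned by $w$ and the two coefficients of $x^2$, and its image in $V/Y$ has dimension $\ge2$. Hence $\dim(V^2\cap Y)\le1$, contradicting Lemma 5.1(b). ∎

**Proposition 5.3.** *Some curve of $Z$ satisfies condition (i).*

*Proof.* Call a point of a curve *bad* if the fibre through it has embedding dimension $\ge4$ there. Suppose that every curve of $Z$ has a bad point.

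**Step 1.** *If $C$ is typical, $y\ne0$ and $Vy=0$, then the product of $V'=V/ky$ vanishes at no point of $\mathbf P^1$.*

Suppose it vanishes at $t=0$. Then the pencil is given by
$$xx'=t\,(x\circ x')+\big(sb(x,x')+tb'(x,x')\big)y\qquad(x,x'\in V'),$$
where $b,b'$ are cocycles of a product $\circ$ on $V'$. The algebra $A=k\oplus V'$ has length $\le5$, and no deformation of the triple $(\circ,b,b')$ increases its number of points. We claim that $A$ is reduced.

Write $V'=\mathfrak m\times A'$, where $k\oplus\mathfrak m$ is the local factor at the origin and $A'$ is the product of the others. For any cocycle, $\mathfrak m$ and $A'$ are orthogonal, and the restriction to $A'$ has the form $\phi(x\circ x')$. So we can deform the two factors independently, and the cocycles extend along any deformation of $A'$. By Proposition 4.1, $A'$ is smoothable, hence it must be reduced.

Suppose $\mathfrak m\ne0$. There are two possibilities.

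(a) *The embedding dimension of $k\oplus\mathfrak m$ is at most $2$.* Write this algebra as $O/I$, with $O=k[[x_1,x_2]]$. Up to coboundaries, which extend along any deformation, $b$ and $b'$ come from $O$-linear maps $\psi,\psi':I\to k$.

If $I=(f_1,f_2)$, these maps extend to the flat deformation $(f_1+\epsilon x_1,f_2+\epsilon x_2)$. The origin becomes a reduced point, so the number of points increases, a contradiction.

Otherwise $I$ has three generators, and is presented by a $3\times2$ Hilbert–Burch matrix $M$ with $M(0)=0$. Regard $\psi,\psi'$ as row vectors, and choose a constant $3\times 2$ matrix $M_0$ of rank one with $\psi M_0=\psi'M_0=0$. The minors of $M+\epsilon M_0$ define a flat deformation containing the origin, to which $\psi,\psi'$ extend. Its general member is a complete intersection at the origin, so we are reduced to the previous situation.

(b) *The embedding dimension is at least $3$.* Since $\dim\mathfrak m\le4$, the product on $\mathfrak m$ has the form $q\otimes v$.

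If the product is zero, we may take $b,b'$ general on $\mathfrak m$. They are then diagonal in a common basis $e_i$, and setting $e_i\circ e_i=\epsilon e_i$ increases the number of points.

If it is nonzero and $q=\lambda^2$, the cocycles form a vector bundle as $\lambda$ and $v$ vary. Making $\lambda(v)\ne0$ increases the number of points.

If it is nonzero and $\operatorname{rank}q\ge2$, then $\mathfrak m=V'$ has dimension $4$, and $v$ is in the kernel of $q$, $b$ and $b'$ by Lemma 1.3(b). So $V$ is a two-step pencil with $Y=\langle v,y\rangle$. For a general such pencil, $S^2(V/Y)\to Y$ is onto at every point of $\mathbf P^1$. That curve has no bad point, again a contradiction.

Thus $A$ is reduced. In a basis of idempotents the pencil reads $e_i^2=te_i+\beta_iy$ and $e_ie_j=0$ for $i\neq j$, with $\beta_i\in U$. Replace $te_i$ by $u_ie_i$, with $u_i\in U$ general. The law stays associative, and at most one $u_i$ vanishes at any point. So all local rings of fibres have length $\le3$, and there is no bad point. This contradiction completes Step 1.

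**Step 2.** Let $C$ be typical, and let $P$ be a bad point, lying over $t=0$. Take the pencil $s\mu_1+t\mu_2$ at a line $L$ through $P$. Then $\dim\mu_1(V,V)\le c-4$.

If $\mu_1=0$, then all lines of $C$ pass through $P$, and $\mu_1=0$ at each of them. Choose an ideal $ky$ by Proposition 3.2, and take its line as $L$. By Lemma 5.1(a) we have $Vy=0$, contradicting Step 1.

So $c=5$ and $\mu_1=b\otimes w\ne0$. Write $\circ$ for $\mu_2$. The coefficient of $st$ in the associative law shows that
$$b(x\circ x',x'')\,w+b(x,x')\,w\circ x''$$
is symmetric. Choose $x,x'$ with $b(x,x')=1$. Then $w\circ x''\equiv b(x,x'')\,w\circ x'$ modulo $w$, for all $x''$. Hence $J=kw+w\circ V$ has dimension $\le2$. It is an ideal of the pencil, and the product of $V/J$ is $t\mu_2$.

Choose a one-dimensional ideal $ky\subset J$, with line $L'$. We have $y^2=0$, so the fibres are non-reduced along $L'$. The fibre over $t=0$ has length $\le1$ away from $P$, so $P\in L'$. Thus $L'$ has equations $x=t\chi(x)$, with $\chi\in V^*$. Substituting these into the equations of $C$ gives $\chi(w)=0$ and $\chi(x\circ x')=\chi(x)\chi(x')$. So $\chi(J)=0$, and the translation from $L$ to $L'$ preserves $J$ and $\mu_1$. We may therefore assume $L=L'$ and $Vy=0$.

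Let $E$ be the space of cocycles of $(V/J,\circ)$. By Lemma 1.3(a), $\dim E\ge3$. For every $\beta\in U\otimes E$, the product $\mu+\beta\otimes y$ is associative. The fibres of its curve are non-reduced along $L$, so its bad points lie on $L$.

The point of $L$ over $p\in\mathbf P^1$ is bad only if $\mu(p)+\beta(p)\otimes y:S^2V\to V$ has rank $\le1$. By Step 1, $\mu(p)$ is nonzero modulo $y$. So this condition confines $\beta(p)$ to an affine subspace of $E$ of dimension $\le1$. For each $p$ this has codimension $\ge2$ in $U\otimes E$. A general $\beta$ therefore gives a curve of $Z$ without bad points, a contradiction. ∎

Conditions (i) and (ii) are open, so a general curve of $Z$ satisfies both. Proposition 4.3 then gives $\dim Z\ge(n-1)(n+3)$, contradicting Proposition 3.4. Hence $Z$ does not exist. Together with Proposition 2.1, this proves our main result.

**Theorem 5.4.** *The ACM curves form an irreducible open subscheme of $\mathrm{Hilb}^{nm+1}(\mathbf P^n)$ if and only if $n\le6$. For $n\le6$, every such curve is a flat limit of rational normal curves. For every $n\ge7$, there is a non-smoothable one supported on a line.*

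## 6. ACM schemes of minimal degree in higher dimension

For $d\ge1$, let $\mathbf H_{n,d}$ be the open subscheme of the Hilbert scheme of $\mathbf P^{n+d-1}$ formed by the nondegenerate ACM schemes of dimension $d$ and degree $n$. The description by associative laws in Section 1 remains valid, with $\dim U=d+1$. Let $X_{n,d}$ denote the corresponding chart.

The following lemma uses the classical method of passing to the limit of the rulings of a scroll (cf. [C–C–F–M]).

**Lemma 6.1.** *The scheme $\mathbf H_{n,2}$ is reducible for $n\ge4$.*

*Proof.* Choose pairwise independent forms $u_1,\dots,u_{n-1}$ that span the three-dimensional space $U$. The law $e_i^2=u_ie_i$, $e_ie_j=0$ for $i\ne j$ defines a surface $F\in\mathbf H_{n,2}$, which is a union of planes $\Pi_0,\dots,\Pi_{n-1}$. For $i\ge1$, the plane $\Pi_i$ meets $\Pi_0$ in the line $u_i=0$, and meets each other $\Pi_j$ in a point.

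The smooth surfaces of $\mathbf H_{n,2}$ are scrolls or, when $n=4$, Veronese surfaces. These are distinguished by $K^2$, so the smooth scrolls form a nonempty open set. It suffices to show that $F$ is not in its closure.

If it were, the rulings would specialize to a connected curve of degree $n$ in the Grassmannian of lines, whose lines sweep out $F$. Each component sweeps out one plane. So this curve consists of $n$ pencils of lines, one in each plane. For $i\ge1$, the pencil in $\Pi_i$ can meet the others only at the line $\Pi_0\cap\Pi_i$. By connectedness, the pencil in $\Pi_0$ contains all the lines $u_i=0$. But these lines are not concurrent. ∎

**Theorem 6.2.** *For $d\ge1$, the scheme $\mathbf H_{n,d}$ is irreducible if and only if either $n\le3$, or $d=1$ and $n\le6$.*

*Proof.* For $n\le3$, the schemes are linear spaces, quadrics, or defined by the minors of a $2\times3$ matrix of linear forms. Each of these families is irreducible. The case $d=1$ is Theorem 5.4. For $d\ge2$, setting $d-2$ of the variables of $U$ equal to zero gives a morphism $X_{n,d}\to X_{n,2}$. It is surjective, since taking cones gives a section. So $X_{n,d}$ is reducible for $n\ge4$, by Lemma 6.1. ∎

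## References

[A] M. Artin, *Algebraic approximation of structures over complete local rings*, Publ. Math. IHES **36** (1969), 23–58.

[B] M. Bhargava, *Higher composition laws III: The parametrization of quartic rings*, Ann. of Math. **159** (2004), 1329–1360.

[C–C–F–M] A. Calabri, C. Ciliberto, F. Flamini, R. Miranda, *Degenerations of scrolls to unions of planes*, arXiv:math/0601295.

[D] V. Drinfeld, *On the Grinberg–Kazhdan formal arc theorem*, arXiv:math/0203263.

[E] G. Ellingsrud, *Sur le schéma de Hilbert des variétés de codimension 2 dans $\mathbf P^e$ à cône de Cohen–Macaulay*, Ann. scient. Éc. Norm. Sup. **8** (1975), 423–432.

[F] J. Fogarty, *Algebraic families on an algebraic surface*, Amer. J. Math. **90** (1968), 511–521.

[H] X. Hu, *On singular Hilbert schemes of points: Local structures and tautological sheaves*, Épijournal Géom. Algébrique **9** (2025), Art. 15.

[J–R–S] J. Jelisiejew, R. Ramkumar, A. Sammartano, *The Hilbert scheme of points on a threefold: broken Gorenstein structures and linkage*, arXiv:2409.17009.

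[K] S. Katz, *The desingularization of $\mathrm{Hilb}^4\mathbf P^3$ and its Betti numbers*, in Zero-dimensional schemes (Ravello, 1992), de Gruyter, 1994, 231–242.

[M-D–P] M. Martin-Deschamps, R. Piene, *Arithmetically Cohen–Macaulay curves in $\mathbf P^4$ of degree 4 and genus 0*, arXiv:alg-geom/9610016.

[M] S. Mori, *Projective manifolds with ample tangent bundles*, Ann. of Math. **110** (1979), 593–606.

[P–S] R. Piene, M. Schlessinger, *On the Hilbert scheme compactification of the space of twisted cubics*, Amer. J. Math. **107** (1985), 761–774.

[P] B. Poonen, *The moduli space of commutative algebras of finite rank*, J. Eur. Math. Soc. **10** (2008), 817–836.

[V] M. Van den Bergh, *Three-dimensional flops and noncommutative rings*, Duke Math. J. **122** (2004), 423–455.
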